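\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\Av}{\mathbf{A}_\nu}
\newcommand{\En}{\mathscr{E}}
\newcommand{\Test}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}

\title[The surface energy and the angle of the field]
{Angular Monotonicity of the Surface Superconductivity Energy by Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Ginzburg-Landau energy per unit area of a half-space in a
constant magnetic field. Fournais, Miqueu and Pan proved that this energy is a
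non-decreasing function of the angle $\nu$ between the field and the boundary.
We give a short, self-contained proof. After the coordinate axes are rescaled,
the functional per unit area is $\cos\nu\,(P+Q\tan^2\nu)$, where $P$ and $Q$ do
not depend on $\nu$ and $Q$ is non-negative. We also give a direct proof that
the energy for $\nu=0$ is that of a $1$D functional. Neither proof uses
minimizers, Euler-Lagrange equations or decay estimates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Ginzburg-Landau model}
Ginzburg-Landau (GL) theory describes a superconductor by a complex order
parameter, whose squared modulus is the local density of Cooper pairs. In a
type-II material, an applied field above the second critical value $H_{C_2}$
suppresses the order parameter in the bulk. As Saint-James and de Gennes
\cite{SJdG} found, a superconducting layer remains at the surface until the
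field reaches a third value $H_{C_3}$. The book \cite{FH} gives a mathematical
account of this regime.

In three dimensions the layer is not uniform: it depends on the angle $\nu$
between the field and the tangent plane \cite{LP00,P04}. Fournais, Kachmar and
Persson \cite{FKP13} showed that the leading term of the GL energy is
proportional to the integral over the surface of a density $e(\bfr,\nu)$. Here
$\bfr\le1$ is the ratio of $H_{C_2}$ to the applied field. The field $H_{C_3}$
corresponds to $\bfr=\Theta_0$, where $\Theta_0\approx0.59$ is the de Gennes
constant.

\subsection{Objective of the paper}
The main theorem of Fournais, Miqueu and Pan \cite{FMP} says that
$e(\bfr,\nu)$ is non-decreasing in $\nu$ for every $\bfr\in(\Theta_0,1]$. Our
aim is a simpler proof of this theorem. We also reprove the companion result of
\cite{FMP}, which identifies the smallest value $e(\bfr,0)$. The lattice
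solutions constructed in \cite{FMP} are a separate topic and are not discussed
here.

\subsection{The $3$D surface energy}
We fix $\bfr\in(0,1]$ throughout. For $\nu\in[0,\frac\pi2]$ and $z\in\C$, let
\[
\Av(x)=(0,\,0,\,-x_1\cos\nu+x_2\sin\nu),\qquad
W(z)=-\bfr|z|^2+\frac{\bfr}{2}|z|^4 .
\]
The field $\nabla\times\Av=(\sin\nu,\cos\nu,0)$ meets the boundary of
$\R^3_+=\{x_1>0\}$ at the angle $\nu$. The GL functional of the half-space is
\begin{equation}\label{eq:GL}
\En_\nu(\varphi)=\int_{\R^3_+}
\Big(|(-i\nabla+\Av)\varphi|^2+W(\varphi)\Big)\dd x .
\end{equation}

\begin{defn}
Let $\mathcal D_\ell=(0,\infty)\times(-\ell,\ell)^2$. Let $\mathcal S_\ell$
consist of those $\varphi\in L^2(\mathcal D_\ell)$ which satisfy
$(-i\nabla+\Av)\varphi\in L^2(\mathcal D_\ell,\C^3)$ and vanish on
$\partial\mathcal D_\ell\setminus\{x_1=0\}$. Extending such functions by zero,
we set
\begin{equation}\label{eq:e}
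E(\bfr,\nu,\ell)=\inf_{\varphi\in\mathcal S_\ell}\En_\nu(\varphi),
\qquad
e(\bfr,\nu)=\lim_{\ell\to\infty}\frac{E(\bfr,\nu,\ell)}{4\ell^2}.
\end{equation}
\end{defn}

The limit exists and is finite by \cite[Theorem 3.9]{FKP13}. We shall recover
both facts in Section~\ref{sec:general}.

\begin{nota}
A \emph{rectangle} is a product $R$ of two non-empty bounded open intervals in
the $x_2x_3$-plane, and $|R|$ is its area. We write
$\Test(R)=C_c^\infty([0,\infty)\times R,\C)$. These functions need not vanish
at $x_1=0$.
\end{nota}

\begin{rem}\label{rem:density}
The infimum in \eqref{eq:e} may be taken over $\Test((-\ell,\ell)^2)$. Indeed,
cutting off a function of finite energy at large $x_1$ changes its energy by an
arbitrarily small amount. After even reflection in $x_1$, the truncated
function lies in $H^1_0$ of a bounded box. It is therefore a limit of test
functions in $H^1$, and hence also in $L^4$.
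\end{rem}

\subsection{Statement of the results}
We begin with the parallel field. For $\xi\in\R$, define
\[
\En^{1D}_\xi(f)=\int_0^\infty\Big(|f'|^2+(t-\xi)^2|f|^2+W(f)\Big)\dd t,
\qquad
E_0^{1D}=\inf_{\xi\in\R}\ \inf_{f\in H^1(\R_+)}\En^{1D}_\xi(f).
\]

\begin{thm}\label{thm:parallel}
If $\bfr\in(0,1]$, then $e(\bfr,0)=E_0^{1D}$.
\end{thm}

The $2$D version of this statement originates in work of Pan \cite{P02} and was
proved by Correggi and Rougerie \cite{CR14}. Their method, which is followed in
\cite{FMP}, is to divide by the $1$D minimizer and prove that an associated
cost function is positive. The case $\bfr=1$ is then reached by continuity. In
Section~\ref{sec:parallel} we instead turn each $3$D trial state explicitly
into a $1$D trial state whose energy is no larger.

The main theorem concerns all directions of the field.

\begin{thm}\label{thm:main}
If $\bfr\in(0,1]$, then $\nu\mapsto e(\bfr,\nu)$ is non-decreasing on
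$[0,\frac\pi2]$. More precisely, $e(\bfr,\frac\pi2)=0$, and there is a
non-decreasing concave function $G_\bfr:[0,\infty)\to(-\infty,0]$ such that
\begin{equation}\label{eq:main}
e(\bfr,\nu)=\cos\nu\;G_\bfr(\tan^2\nu),\qquad 0\le\nu<\tfrac\pi2 .
\end{equation}
\end{thm}

The proof is in Section~\ref{sec:general}. It needs only
Remark~\ref{rem:density} and the Landau level bound of Lemma~\ref{lem:landau},
and is independent of Theorem~\ref{thm:parallel}.

The proof in \cite{FMP} follows the treatment of the linear problem in
\cite{LP00,HM}: it rotates the coordinates and dilates along the field. This
turns $\mathcal D_\ell$ into a slanted cylinder, so one has to show that the
limit \eqref{eq:e} does not depend on the slant. That is done through the
existence and weighted decay of minimizers \cite[Theorem 3.6]{FKP13}. Nearby
angles are then compared by means of the Euler-Lagrange equation, and the
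endpoints are covered by the continuity theorem \cite[Theorem 3.13]{FKP13}.

We dilate along the coordinate axes, so that cylinders stay straight. The
angle then appears only in a prefactor and in the coefficient of one
non-negative term, and none of the steps just listed is needed. A dilation of
this kind was used in \cite{BDPR12} to study the linear eigenvalues as
$\nu\to0$. The factor $\cos\nu$ in \eqref{eq:main} is implicit, in
infinitesimal form, in the last computation of \cite[Section 4]{FMP}.

\section{The linear problem}\label{sec:linear}

We need two classical facts about the kinetic energy. The first is the lower
bound by the lowest Landau level.

\begin{lem}\label{lem:landau}
Let $\mathbf a:\R^2\to\R^2$ be affine, with
$\partial_1a_2-\partial_2a_1=\pm1$. If $w\in H^1(\R^2)$ has compact support,
then
\[
\int_{\R^2}|(-i\nabla+\mathbf a)w|^2\ge\int_{\R^2}|w|^2 .
\]
\end{lem}

\begin{proof}
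By density we may take $w$ smooth. The operators $\Pi_j=-i\partial_j+a_j$ are
symmetric and $[\Pi_1,\Pi_2]=\mp i$. Hence
$\|w\|^2=2|\operatorname{Im}\langle\Pi_1w,\Pi_2w\rangle|
\le\|\Pi_1w\|^2+\|\Pi_2w\|^2$.
\end{proof}

The second is a one-dimensional form of Bogomol'nyi's completion of the square
\cite{Bog}. It is used only in Section~\ref{sec:parallel}.

\begin{lem}\label{lem:square}
Let $\eta:[0,\infty)\to\R$ be bounded and Lipschitz, and let
$f\in H^1(\R_+,\R)$ satisfy $tf\in L^2(\R_+)$. Then
\begin{multline*}
\int_0^\infty\Big((f')^2+(t-\eta)^2f^2+\eta'f^2\Big)\dd t\\
=\int_0^\infty\Big(\big(f'+(t-\eta)f\big)^2+f^2\Big)\dd t-\eta(0)f(0)^2 .
\end{multline*}
\end{lem}

\begin{proof}
The integrand on the right minus the one on the left is the derivative of
$(t-\eta)f^2\in W^{1,1}(\R_+)$. Its integral is $\eta(0)f(0)^2$.
\end{proof}

\section{Parallel field}\label{sec:parallel}

To a trial state we attach its amplitude $f(t)$ and its mean tangential
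momentum $\xi(t)$ at depth $x_1=t$. The main point is that $\xi$ can be made
constant without raising the energy.

\begin{proof}[Proof of Theorem~\ref{thm:parallel}]
\textbf{Upper bound.}
Fix $\xi\in\R$ and $f\in H^1(\R_+)$ with $\En^{1D}_\xi(f)<\infty$. Take
$\chi_\ell\in C_c^\infty((-\ell,\ell)^2,[0,1])$ equal to $1$ on
$(-\ell+1,\ell-1)^2$, with gradient bounded uniformly in $\ell$. The function
$\chi_\ell(x_2,x_3)f(x_1)e^{i\xi x_3}$ belongs to $\mathcal S_\ell$ and has
energy $4\ell^2\En^{1D}_\xi(f)+O(\ell)$. Thus $e(\bfr,0)\le E_0^{1D}$.

\smallbreak
\noindent\textbf{Lower bound.}
By Remark~\ref{rem:density}, it is enough to show that
$\En_0(\varphi)\ge|R|E_0^{1D}$ for $\varphi\in\Test(R)$. Choose a real, non-zero
$\chi\in C_c^\infty(R)$ whose support avoids the projection of
$\operatorname{supp}\varphi$ onto $R$, and put
\[
u=\varphi+\varepsilon e^{-x_1}\chi(x_2,x_3),\qquad\varepsilon>0 .
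\]
Since $\En_0(u)\to\En_0(\varphi)$ as $\varepsilon\to0$, it suffices to prove
the bound for $u$. The added term ensures that no slice $u(t)=u(t,\cdot,\cdot)$
vanishes identically.

\smallbreak
\emph{Step 1. Amplitude and momentum.}
Norms and scalar products are those of $L^2(R,|R|^{-1}\mathrm dx_2\,\mathrm dx_3)$.
Let $K=-i\partial_3$ and
\[
f(t)=\|u(t)\|>0,\qquad n(t)=\frac{u(t)}{f(t)},\qquad
\xi(t)=\langle n(t),Kn(t)\rangle\in\R .
\]
These functions are smooth. For large $t$, $f$ is a multiple of $e^{-t}$ and
$\xi=0$. As $\operatorname{Re}\langle n',n\rangle=0$ and
$\langle n,(K-\xi)n\rangle=0$, we have
\begin{align*}
\|u'\|^2&=(f')^2+f^2\|n'\|^2,\\
\|(K-t)u\|^2&=(t-\xi)^2f^2+f^2\|(K-\xi)n\|^2,\\
|\xi'|&=2\,|\operatorname{Re}\langle n',(K-\xi)n\rangle|
\le\|n'\|^2+\|(K-\xi)n\|^2 .
\end{align*}
(The last line is a form of the Mandelstam-Tamm inequality \cite{MT}.) The mean
of $|u(t)|^4$ over $R$ is at least $f(t)^4$. Dropping $|\partial_2u|^2$, we
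obtain
\begin{equation}\label{eq:reduced}
\frac{\En_0(u)}{|R|}\ge
\int_0^\infty\Big((f')^2+(t-\xi)^2f^2+|\xi'|f^2+W(f)\Big)\dd t .
\end{equation}

\smallbreak
\emph{Step 2. Truncation of the momentum.}
Let $\xi_*=\min_{t\ge0}\max\{t,\xi(t)\}$, and let $t_*$ be a point where the
minimum is attained. Thus $t_*\le\xi_*$ and $\xi(t_*)\le\xi_*$. Define
\[
\eta(t)=\begin{cases}
\xi_*,& 0\le t\le t_*,\\
\max\{\xi_*,\xi(t)\},& t\ge t_* .
\end{cases}
\]
This function is bounded and Lipschitz, and
\begin{equation}\label{eq:eta}
\eta\ge\eta(0)=\xi_*,\qquad \eta'\le|\xi'|\ \text{ a.e.},\qquad
|t-\eta|\le|t-\xi| .
\end{equation}
For the last inequality, recall that $\max\{t,\xi(t)\}\ge\xi_*$ for all $t$. If
$t<t_*$, this gives $t<\xi_*\le\xi(t)$. If $t\ge t_*$ and $\eta(t)\ne\xi(t)$, it
gives $\xi(t)<\xi_*\le t$. In both cases $\eta(t)=\xi_*$ lies between $t$ and
$\xi(t)$.

By \eqref{eq:reduced}, \eqref{eq:eta} and Lemma~\ref{lem:square},
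\begin{equation}\label{eq:squared}
\frac{\En_0(u)}{|R|}\ge
\int_0^\infty\Big(\big(f'+(t-\eta)f\big)^2+(1-\bfr)f^2+\frac\bfr2f^4\Big)\dd t
-\xi_*f(0)^2 .
\end{equation}

\smallbreak
\emph{Step 3. The $1$D trial state.}
Set
\[
g(t)=f(t)\exp\Big(-\int_0^t\big(\eta(r)-\xi_*\big)\dd r\Big).
\]
Then $g$ and $g'$ decay exponentially, and
\[
g(0)=f(0),\qquad 0<g\le f,\qquad
g'+(t-\xi_*)g=\frac gf\,\big(f'+(t-\eta)f\big).
\]
Since $0<\bfr\le1$, no term on the right of \eqref{eq:squared} increases when
$(f,\eta)$ is replaced by $(g,\xi_*)$. By Lemma~\ref{lem:square}, applied to $g$
and the constant function $\xi_*$, the resulting expression equals
$\En^{1D}_{\xi_*}(g)$. This is at least $E_0^{1D}$.
\end{proof}

\section{General direction of the magnetic field}\label{sec:general}

\subsection{Passing from squares to rectangles}
We first write the limit \eqref{eq:e} as an infimum. This is the usual tiling
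argument for thermodynamic limits; compare \cite[Theorem 3.9]{FKP13}.

\begin{lem}\label{lem:inf}
For every $\nu\in[0,\frac\pi2]$, the limit \eqref{eq:e} exists in $[-\infty,0]$
and
\begin{equation}\label{eq:inf}
e(\bfr,\nu)=\inf\Big\{\frac{\En_\nu(\varphi)}{|R|}\ :\
R\text{ a rectangle},\ \varphi\in\Test(R)\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Call the infimum $m$. The choice $\varphi=0$ gives $m\le0$, and
Remark~\ref{rem:density} gives $E(\bfr,\nu,\ell)/(4\ell^2)\ge m$ for all $\ell$.

Conversely, fix $R$ and $\varphi\in\Test(R)$. For $a=(a_2,a_3)\in\R^2$, the
magnetic translate
\[
e^{-ia_2x_3\sin\nu}\,\varphi(x_1,x_2-a_2,x_3-a_3)
\]
lies in $\Test(R+a)$ and has the same energy as $\varphi$. The square
$(-\ell,\ell)^2$ contains $N_\ell$ disjoint translates of $R$, where
$N_\ell/(4\ell^2)\to1/|R|$. Adding the corresponding magnetic translates gives
$E(\bfr,\nu,\ell)\le N_\ell\,\En_\nu(\varphi)$. Hence
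$\limsup_{\ell\to\infty}E(\bfr,\nu,\ell)/(4\ell^2)\le\En_\nu(\varphi)/|R|$, and
we take the infimum over $R$ and $\varphi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For functions $u\in\Test(R)$ of the variable $y$, put
\[
D_2=-i\partial_2-y_3,\qquad D_3=-i\partial_3-y_1 ,
\]
and define two functionals which do not involve $\nu$:
\begin{align*}
P(R,u)&=\frac1{|R|}\int_{\R^3_+}\Big(|\partial_1u|^2+|D_3u|^2+W(u)\Big)\dd y,\\
Q(R,u)&=\frac1{|R|}\int_{\R^3_+}\Big(|D_2u|^2+|D_3u|^2+W(u)\Big)\dd y .
\end{align*}
Since $\bfr\le1$, Lemma~\ref{lem:landau} in the planes $y_1=\text{const}$ gives
$Q\ge0$. Therefore
\begin{equation}\label{eq:G}
G_\bfr(\tau)=\inf_{R,\ u\in\Test(R)}\big(P(R,u)+\tau\,Q(R,u)\big),
\qquad\tau\ge0,
\end{equation}
is an infimum of non-decreasing affine functions of $\tau$. It is thus
non-decreasing and concave, and $u=0$ shows that $G_\bfr\le0$.

For $\lambda>0$ we write $R_\lambda=\{(x_2,x_3):(\lambda x_2,x_3)\in R\}$, so that
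$|R_\lambda|=|R|/\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1. The scaling.}
Let $0<\nu<\frac\pi2$, $c=\cos\nu$ and $s=\sin\nu$. The formula
\[
\varphi(x)=e^{-isx_2x_3}\,u(y),\qquad y=(cx_1,\,sx_2,\,x_3),
\]
defines a bijection $u\mapsto\varphi$ from $\Test(R)$ to $\Test(R_s)$, and
\[
(-i\nabla+\Av)\varphi(x)
=e^{-isx_2x_3}\big(-ic\,\partial_1u,\ sD_2u,\ D_3u\big)(y).
\]
Using $\mathrm dy=cs\dd x$ and then $c^2+s^2=1$, we find
\begin{align*}
\frac{\En_\nu(\varphi)}{|R_s|}
&=\frac1{c|R|}\int_{\R^3_+}
\Big(c^2|\partial_1u|^2+s^2|D_2u|^2+|D_3u|^2+W(u)\Big)\dd y\\
&=\frac{c^2P(R,u)+s^2Q(R,u)}{c}
=\cos\nu\,\big(P(R,u)+\tan^2\nu\;Q(R,u)\big).
\end{align*}
As $R$ runs over all rectangles, so does $R_s$. Taking the infimum and using
Lemma~\ref{lem:inf} gives \eqref{eq:main}.

\smallbreak
\emph{Step 2. The endpoints.}
For $\nu=0$ and $\lambda>0$, the function $\varphi(x)=u(x_1,\lambda x_2,x_3)$
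satisfies
\[
\frac{\En_0(\varphi)}{|R_\lambda|}
=P(R,u)+\frac{\lambda^2}{|R|}\int_{\R^3_+}|\partial_2u|^2\dd y .
\]
Taking the infimum over $\lambda$, $R$ and $u$ gives $e(\bfr,0)=G_\bfr(0)$,
which is \eqref{eq:main} for $\nu=0$. For $\nu=\frac\pi2$,
Lemma~\ref{lem:landau} in the planes $x_1=\text{const}$ gives
$\En_{\pi/2}\ge0$ on $\Test(R)$. Hence $e(\bfr,\frac\pi2)=0$.

\smallbreak
\emph{Step 3. Monotonicity.}
Let $0\le\mu\le\nu<\frac\pi2$. Since $G_\bfr$ is non-decreasing and
non-positive,
\begin{equation}\label{eq:compare}
e(\bfr,\mu)\le\cos\mu\;G_\bfr(\tan^2\nu)
\le\cos\nu\;G_\bfr(\tan^2\nu)=e(\bfr,\nu)\le0=e(\bfr,\tfrac\pi2).
\end{equation}

\smallbreak
\emph{Step 4. Finiteness.}
For completeness we check that $G_\bfr(0)>-\infty$, by a standard localization.
Let $\theta(y_1)=\min\{y_1,\frac\pi2\}$, and let $w=u\sin\theta$, extended by
zero to $y_1<0$. Pointwise, $|D_3u|\ge|D_3w|$ and
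\[
|\partial_1u|^2+(\theta')^2|u|^2
=|\partial_1w|^2+|\partial_1(u\cos\theta)|^2\ge|\partial_1w|^2 .
\]
Lemma~\ref{lem:landau}, applied to $w$ in the planes $y_2=\text{const}$, gives
\[
P(R,u)\ge\frac1{|R|}\int_{\R_+\times R}
\Big(\big(\sin^2\theta-(\theta')^2-\bfr\big)|u|^2+\frac\bfr2|u|^4\Big)\dd y .
\]
The integrand is non-negative for $y_1>\frac\pi2$. Elsewhere it is at least
$-2|u|^2+\frac\bfr2|u|^4\ge-2/\bfr$. Hence $G_\bfr\ge G_\bfr(0)\ge-\pi/\bfr$.
\end{proof}

\begin{rem}
If $\mu<\nu$ and $e(\bfr,\nu)<0$, the second inequality in \eqref{eq:compare}
is strict. So the energy is strictly increasing in the angle as long as it is
negative.

Continuity in $\nu$, which is an input in \cite{FMP}, also follows from
\eqref{eq:main}. The function $G_\bfr$ is continuous on $(0,\infty)$ by
concavity. It is continuous at $0$ because it is non-decreasing and, by
\eqref{eq:G}, upper semicontinuous. Finally,
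$|e(\bfr,\nu)|\le(\pi/\bfr)\cos\nu$ gives continuity at $\frac\pi2$.
\end{rem}

\end{document}
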